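# ALGEBRAS OVER THE EXTENDED MODULAR OPERAD AND GRAVITATIONAL DESCENDANTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Losev and Manin [LoMa2] described the genus zero algebras over their extended modular operad by differential equations. We classify the algebras in all genera in terms of the underlying cohomological field theory. If its algebra $F$ has a unit, every extension is obtained by inserting gravitational descendants along a unique formal map to $F[[z]]$. No semisimplicity is needed, and the result holds in Chow rings as well. The unit is necessary. Without it, we obtain a description by descendants after enlarging $F$.

## §0. Introduction and summary

This paper continues the study of the operad introduced in [LoMa1], [LoMa2]. We recall the setting and the known results, and then state the main theorem.

**0.1. Painted curves and their operad.** Let $S=W\sqcup B$ be a finite set of *white* and *black* labels. The stack $\overline L_{g,S}$ classifies connected nodal curves of genus $g$ with smooth points labeled by $S$. Black points may coincide with each other, while a white point differs from all other points. Call labels and branches at nodes *flags*, and regard the branches as white. Stability requires that each rational component of the normalization carry at least three flags, two of them white, and each elliptic component at least one flag. These stacks are smooth and proper, being special cases of Hassett's spaces ([H], [Ma2]). For $B=\emptyset$ we recover $\overline M_{g,W}$.

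Gluing along white points makes the $\overline L_{g,S}$ into the *extended modular operad*. An algebra over it consists of two spaces $F,T$ and of maps
$$I_{g,S}:\ F^{\otimes W}\otimes T^{\otimes B}\to H^*(\overline L_{g,S})$$
compatible with gluing (see 1.2). The maps with $B=\emptyset$ form a cohomological field theory (CohFT) $\Omega$ in the sense of [KoMa], and we call $I$ an *extension* of $\Omega$. The component $\Omega_{0,3}$ makes $F$ a commutative associative algebra.

**0.2. Earlier results.** Theorems 4.6.1 and 5.1.1 of [LoMa2] translate genus zero algebras into solutions of the commutativity equations $d\mathcal B\wedge d\mathcal B=0$. (The statement needs a correction, given in 5.1.) In section 0.3 of that paper, the authors expect the extensions to be the deformations by gravitational descendants, and postpone the matter.

Bayer and Manin [BaMa] constructed such algebras from weighted Gromov–Witten invariants with descendants; see also [AG]. Shadrin and Zvonkine [SZ] treated the genus zero components with two white points. They attached a structure on these components to every CohFT. They also described the orbits of a Givental type group on such structures, assuming that the operators are diagonalizable with distinct eigenvalues. Semisimple CohFTs themselves were classified by Teleman [Te]. We know of no earlier classification of extensions in positive genus.

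**0.3. Gravitational descendants.** A *formal map* $\varphi:T\to F[[z]]$ is a sequence of even symmetric linear maps $\varphi_n:T^{\otimes n}\to F[[z]]$, $n\ge1$. For a partition $P$ of $B$ into nonempty blocks, let
$$\rho_P:\ \overline M_{g,W\sqcup P}\to\overline L_{g,S}$$
first repaint the points $p\in P$ black, and then replace each $p$ by the coinciding points $b\in p$. For $t=\otimes_{b\in B}t_b$ write $t_p=\otimes_{b\in p}t_b$, and put
$$I^{\Omega,\varphi}_{g,S}(v\otimes t)=\sum_P\rho_{P*}\,\Omega_{g,W\sqcup P}\Big(v\otimes\bigotimes_{p\in P}\varphi_{|p|}(t_p)(\psi_p)\Big).\tag{0.1}$$
Here an argument $wz^j$ at the point $p$ means that we insert $w$ and multiply by $\psi_p^j$.

**0.3.1. Theorem.** *Let $\Omega$ be a CohFT on $F$, with coefficients in a commutative $\mathbf Q$-algebra.*

*(a) If the algebra $F$ has a unit, then for every $T$ the map $\varphi\mapsto I^{\Omega,\varphi}$ is a bijection between formal maps $T\to F[[z]]$ and extensions of $\Omega$ in all genera.*

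*(b) If $F$ has no unit, then $\Omega$ has an extension, with $T$ of rank one, which is not of the form (0.1).*

*The same is true with Chow rings in place of cohomology. For the genus zero algebras of [LoMa2], cyclic or oriented, it is true over any commutative ring.*

The unit is required only for the multiplication; no flat unit axiom is imposed. Since $\varphi$ is determined in genus zero, part (a) implies that *every extension of the genus zero part of $\Omega$ comes from exactly one extension of $\Omega$*. As in (0.6) of [LoMa2], we consider the components with at least one white point. The theorem makes no claim about the classification of the CohFTs $\Omega$.

**0.4. Contents of the paper.** In §1 we check that (0.1) is an algebra. In §2 we reduce the theorem to a linear problem and solve it in genus zero.

The main step is the vanishing theorem of §3. There we place the unit at many new white points and move these points between a white and a black section. The idea is borrowed from the contractibility of the Ran space ([BeDr], 3.4.1). Its Chow version uses the nilpotence theorem of Voevodsky and Voisin.

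In §4 we prove part (b), and show that every CohFT with unital $F$ has a vacuum. We then remove the unit hypothesis at the cost of enlarging $F$. In §5 we return to the differential equations and prove the compatibility of tensor products conjectured in [LoPo] and [LoMa2], 5.5.

## §1. Algebras and descendants

**1.1. Conventions.** Let $k$ be a commutative $\mathbf Q$-algebra, and let $F,T$ be free $\mathbf Z_2$-graded $k$-modules of finite rank. Stacks are over $\mathbf C$, and cohomology has coefficients in $k$. Formulas are written for even elements, the signs being restored by the Koszul rule. The genus zero arguments in §1, §2 and 4.1 use no denominators and are valid over any commutative ring.

Call $(g,S)$ *admissible* if $W\ne\emptyset$ and if, for $g=0$, also $|W|\ge2$ and $|S|\ge3$. A *painted stable graph* $\tau$ of type $(g,S)$ is a connected modular graph of genus $g$, with tails $S$ and white half-edges, all of whose vertices are admissible. It defines a gluing morphism $\xi_\tau:\overline L_\tau\to\overline L_{g,S}$, where $\overline L_\tau$ is the product of the stacks of its vertices. We also use the forgetting and repainting morphisms ([H], Theorems 4.1 and 4.3; [Ma2], §2). The latter are birational.

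In genus zero we need the following facts ([Ma2], Theorem 3.1.1 and Lemma 3.5; [LoMa2], Corollary 2.3.1).

(i) The integral cohomology of $\overline L_{0,S}$ is free, coincides with the Chow ring, and is spanned by the classes of the strata $\overline L_\tau$.

(ii) Let $[ij|lm]$ be the sum of the boundary divisors separating $i,j$ from $l,m$. If each of the pairs $ij,jl,lm,mi$ contains a white label, then
$$[ij|lm]=[lj|im].\tag{1.1}$$

(iii) The linear relations between the classes of strata are spanned by the relations (1.1) inserted at one vertex of a tree.

**1.2. Definition.** *Let $\eta$ be an even nondegenerate symmetric form on $F$. A modular algebra on $(T,F)$ is a family of even maps $I_{g,S}$, for all admissible $(g,S)$, which is equivariant under color preserving bijections and satisfies the following gluing axiom. For each painted stable graph $\tau$ with one edge, $\xi_\tau^*I_{g,S}$ is obtained from the maps $I$ of the vertices by inserting the Casimir element of $\eta$ at the edge.*

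A *cyclic* algebra is defined in the same way with $g=0$ only. An *oriented* algebra also has $g=0$, but no form $\eta$. In this case $W$ contains a root $0$, the maps are
$$F^{\otimes (W\setminus 0)}\otimes T^{\otimes B}\to H^*(\overline L_{0,S})\otimes F,$$
and gluing corresponds to substitution. These two kinds are the $\mathcal L$-algebras of [LoMa2], §4.

We use the words CohFT and extension for all three kinds. In genus zero, raising an index turns a cyclic structure into an oriented one. In oriented notation, the degree zero part of $\Omega(v_1\otimes\dots\otimes v_r)$ is $v_1\cdots v_r$.

Components with $W=\emptyset$ are never glued to anything. We omit them except in 4.3.

**1.3. Lemma.** *Let $\tau$ be a painted stable graph with one edge, and let $P$ be a partition of $B$. If a block of $P$ meets two vertices of $\tau$, then $\xi_\tau^*\rho_{P*}=0$. Otherwise*
$$\xi_\tau^*\rho_{P*}=\rho_{\tau*}\,\xi_{\tau'}^*,$$
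*where $\tau'$ is obtained from $\tau$ by replacing the black tails with the blocks of $P$, and $\rho_\tau:\overline M_{\tau'}\to\overline L_\tau$ is the product of the morphisms $\rho$ of the vertices.*

**Proof.** The stack $\overline L_\tau$ classifies curves with a distinguished node of type $\tau$, with ordered branches. The morphism $\rho_P$ contracts exactly the maximal genus zero subcurves which meet the rest of the curve once and carry no label from $W$. Each of them goes to a smooth point. Hence the contraction is an isomorphism over a neighborhood of every node of the image, also in families.

In the first case, the fiber product of $\xi_\tau$ and $\rho_P$ is therefore empty. In the second case it is $\overline M_{\tau'}$, because a node of type $\tau'$ cannot lie on a contracted subcurve. The smoothing parameter of the node pulls back to a smoothing parameter. So the two morphisms are transversal, and the base change formula applies. ∎

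**1.4. Proposition.** *Formula (0.1) defines an extension of $\Omega$.*

**Proof.** The sums are finite, since the $\psi$-classes are nilpotent. Equivariance is clear, and for $B=\emptyset$ we get $\Omega$. Now apply $\xi_\tau^*$ to (0.1). By Lemma 1.3, only the partitions made up of a partition at each vertex of $\tau$ survive. The classes $\psi_p$ restrict to the classes $\psi_p$ of the vertices. Hence the gluing axiom for $\Omega$ gives the gluing axiom for $I^{\Omega,\varphi}$. ∎

## §2. Insertions

**2.1. Definition.** *Fix $\Omega$ and a nonempty set $B$ of black labels. An insertion is a family of linear maps*
$$\beta_{g,W}:F^{\otimes W}\to H^*(\overline L_{g,W\sqcup B}),$$
*equivariant in $W$, with the following property for each painted stable graph $\tau$ with one edge. If the black tails lie at more than one vertex, then $\xi_\tau^*\beta=0$. Otherwise $\xi_\tau^*\beta$ is obtained by placing $\beta$ at the vertex carrying $B$, placing $\Omega$ at any other vertex, and contracting along the edge.*

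By iteration, the same property holds for all painted stable graphs. The cyclic and oriented versions are defined likewise. Insertions form a $k$-module.

By Lemma 1.3 for the partition with one block, each $f\in F[[z]]$ gives an insertion
$$D(f)_{g,W}(v)=\rho_{\{B\}*}\,\Omega_{g,W\sqcup\{*\}}(v\otimes f(\psi_*)).$$

**2.2. Theorem.** *If $F$ has a unit $e$, then every insertion is equal to $D(f)$ for a unique $f\in F[[z]]$.*

**2.2.1. Deduction of Theorem 0.3.1(a).** Let $I$ be an extension of $\Omega$. Suppose that $\varphi_1,\dots,\varphi_{n-1}$ have been chosen so that $I=I^{\Omega,\varphi}$ for $|B|<n$, where for the moment $\varphi_j=0$ for $j\ge n$.

Fix $|B|=n$ and $t\in T^{\otimes B}$, and consider the difference of the two algebras evaluated on $t$. In the gluing axiom, the terms in which $B$ is split between two vertices cancel. So the difference is an insertion, and equals $D(f_t)$ for a unique $f_t$.

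By uniqueness, $f_t$ is even and linear as a function of $t$. It is symmetric because $\rho_{\{B\}}$ is invariant under permutations of $B$. A choice of $\varphi_n$ adds $D(\varphi_n(t))$ to (0.1) for $|B|=n$, and changes nothing for $|B|<n$. Thus $\varphi_n(t)=f_t$ is the one and only choice that continues the induction. ∎

The proof of Theorem 2.2 occupies the rest of this section and §3. In genus zero we use oriented notation. For $r\ge1$ and $W=\{0,1,\dots,r\}$, define the *top correlator*
$$c_r(v_1,\dots,v_r)=\int_{\overline L_{0,W\sqcup B}}\beta(v_1\otimes\dots\otimes v_r)\in F.$$
It is symmetric in its arguments.

**2.3. Lemma.** *If $c_j=0$ for all $j<r$, then $c_r(v_1,\dots,v_r)=v_1\cdots v_r\cdot c_r(e,\dots,e)$.*

**Proof.** Take $W=\{0,\dots,r+1\}$ and $b\in B$. Integrate $\beta(v_1\otimes\dots\otimes v_{r+1})$ over both sides of the relation $[01|2b]=[02|1b]$.

A divisor on the left contributes only if all of $B$ lies on the side away from the root. Its contribution then involves $c_j$, where $j\le r$ is the number of white tails on that side. So only the divisor with root side $\{0,1\}$ contributes. Treating the right side in the same way, we get
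$$v_1\cdot c_r(v_2,v_3,\dots,v_{r+1})=v_2\cdot c_r(v_1,v_3,\dots,v_{r+1}).$$
Put $v_1=e$ and use the symmetry of $c_r$. ∎

**2.4. Theorem 2.2 in genus zero.** We have $\dim\overline M_{0,r+2}=r-1$ and $\int_{\overline M_{0,r+2}}\psi_*^{r-1}=1$. Hence for $f=wz^{r-1}+O(z^r)$ the top correlators of $D(f)$ are
$$c_j=0\quad(j<r),\qquad c_r(v_1,\dots,v_r)=v_1\cdots v_r\,w.$$
In particular, $f$ is determined by the genus zero part of $D(f)$.

Given $\beta$, Lemma 2.3 now lets us choose the coefficients of $f$ one after another so that all top correlators of $\beta-D(f)$ vanish. The integral of this insertion over any genus zero stratum is either zero or a composition involving one of its top correlators. By 1.1(i), $\beta-D(f)$ vanishes in genus zero.

This proves Theorem 2.2 in the cyclic and oriented cases. In the modular case it remains to apply the next theorem to $\beta-D(f)$.

## §3. Vanishing in positive genus

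**3.1. Theorem.** *Let $\Omega$ be a modular CohFT whose algebra has a unit $e$. An insertion which vanishes in genus zero vanishes in all genera.*

We need two lemmas. They are stated over $\mathbf Q$ and extend to $k$ by flatness. The first is a form of Deligne's descent criterion, and we use the following results of [De].

- For a complete variety, $H^d$ has weights $\le d$. It is pure if the singularities are quotient singularities (8.2.4).
- For a surjection $Z\to R$ of complete varieties, the kernel of $H^d(R)\to H^d(Z)$ has weights $<d$ (8.2.5).
- The descent spectral sequence of a proper surjection is a spectral sequence of mixed Hodge structures (5.3 and 8.3).

Varieties may be reducible.

**3.2. Lemma.** *Let $q:Y\to X$ be a surjection of complete varieties, where $Y$ has only quotient singularities. Let $a,a':Z\to Y$ be morphisms from a complete variety, such that every pair $(y,y')$ with $q(y)=q(y')$ has the form $(a(\zeta),a'(\zeta))$. If $\gamma\in H^d(Y)$ satisfies $a^*\gamma=a'^*\gamma$, then $\gamma\in q^*H^d(X)$.*

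**Proof.** Let $R\subset Y\times Y$ be the image of $Z$, with projections $p_1,p_2$. The image of $p_1^*-p_2^*:H^d(Y)\to H^d(R)$ is pure of weight $d$, so it injects into $H^d(Z)$. Therefore $p_1^*\gamma=p_2^*\gamma$ on $R$, and hence on $Y\times_XY$.

Let $Y_p$ be the $(p+1)$-fold fiber power of $Y$ over $X$, and consider the spectral sequence $E_1^{p,r}=H^r(Y_p)\Rightarrow H^{p+r}(X)$. We have shown that $\gamma\in E_2^{0,d}$. This group is pure of weight $d$, whereas the targets of all further differentials have weights $<d$. So $\gamma$ survives, which means that it comes from $X$. ∎

**3.3. Lemma.** *Let $\pi:C\to L$ be a proper family of connected nodal curves over a variety, with two sections $s,s'$. Let $X$ be the fiber power of $C$ indexed by a set $U$ of $N$ elements. For $J\subset U$, let $s_J:L\to X$ have the components $s'$ at $i\in J$ and $s$ at $i\notin J$. Then*
$$\sum_{J\subset U}(-1)^{|J|}s_J^*=0\quad\text{on } H^d(X)\text{ for } d<N.\tag{3.1}$$

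**Proof.** Put $K=R\pi_*\mathbf Q$. The two sections define morphisms $K\to\mathbf Q$ in the derived category of $L$, and these agree on $R^0\pi_*\mathbf Q=\mathbf Q$. So their difference factors through $K'=\tau_{\ge1}K$.

By the Künneth formula, $H^d(X)=H^d(L,K^{\otimes N})$, and the sum (3.1) is induced by the $N$-th tensor power of this difference. It therefore factors through $H^d(L,K'^{\otimes N})$. This group is zero for $d<N$, because $K'^{\otimes N}$ lies in degrees $\ge N$. ∎

The lemma also holds when $L$ is one of our stacks. Indeed, we may pull back to a smooth projective variety surjecting onto $L$, and this is injective on $H^*(L)$.

**3.4. Proof of Theorem 3.1.** Suppose that $\beta\ne0$. Let $d$ be the least degree in which some $\beta_{g,W}$ has a nonzero component. Taking degree $d$ in Definition 2.1, we see that these components form an insertion for the degree zero part of $\Omega$. So we may assume that $\Omega$ takes values in $H^0$ and $\beta$ in $H^d$.

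Fix $g\ge1$, $S=W\sqcup B$ and $v\in F^{\otimes W}$. We will show that $\beta_{g,W}(v)=0$. Choose a set $U$ of $N>d$ new white labels, and put
$$L=\overline L_{g,S},\qquad Y=\overline L_{g,S\sqcup U},\qquad \gamma=\beta_{g,W\sqcup U}(v\otimes e^{\otimes U})\in H^d(Y).$$
Let $X$ be the fiber power, indexed by $U$, of the universal curve over $L$. Forgetting $U$, stabilizing, and recording the images of the forgotten points defines a morphism $q:Y\to X$.

*Step 1: the fibers of $q$.* A point of $X$ is a painted stable curve $C$ with arbitrary points $u_i\in C$, $i\in U$. Call $c\in C$ *crowded* if some $u_i$ equals $c$, and if in addition $c$ is a node, or carries a label from $S$, or equals a second point $u_j$.

The curves over $(C,u)$ are obtained by inserting at each crowded point $c$ an arbitrary painted stable curve of genus zero, which we call a *bubble*. The bubble carries all the labels sitting at $c$. It has one gluing point if $c$ is smooth, and two if $c$ is a node. Indeed, a white point cannot stay at a crowded point, and a subcurve contracted to an uncrowded point would be unstable.

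In particular, $q$ is surjective. The remaining part of the curve, the *core*, depends only on $(C,u)$. Let $\tau$ be the graph whose vertices are the bubbles and the connected components of the core, and write $\overline L_\tau=\overline L_\tau^{\rm core}\times\overline L_\tau^{\rm bub}$. Any two points of the fiber are then images of points of $\overline L_\tau$ with the same first component. Only finitely many graphs $\tau$ occur.

*Step 2: $\gamma$ descends to $X$.* For each such $\tau$, the class $\xi_\tau^*\gamma$ is pulled back from $\overline L_\tau^{\rm core}$. There are three cases.

- If the black tails lie at several vertices, the class is zero.
- If they all lie on one bubble, it is zero because $\beta$ vanishes in genus zero.
- If they all lie at one vertex of the core, the bubbles contribute only values of $\Omega$, which have degree zero.

Now apply Lemma 3.2 to the coarse spaces of $Y$, $X$ and
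$$Z=\coprod_\tau\overline L_\tau^{\rm core}\times\overline L_\tau^{\rm bub}\times\overline L_\tau^{\rm bub},$$
with the two evident gluing maps $Z\to Y$. We obtain $\bar\gamma\in H^d(X)$ with $q^*\bar\gamma=\gamma$.

*Step 3: restriction to the sections.* Choose $w\in W$ and $b\in B$. Let $s$ and $s'$ be the sections labeled by $w$ and $b$, respectively.

Define $\sigma:L\to Y$ by attaching at $w$ a fixed rational curve carrying $w$ and $U$. Then $q\sigma=s_\emptyset$. The attached curve multiplies the argument at $w$ by $e^N=e$, so
$$s_\emptyset^*\bar\gamma=\sigma^*\gamma=\beta_{g,W}(v).$$

Now let $J\ne\emptyset$. Let $L'$ be the stack in which $b$ is painted white, and let $r:L'\to L$ be the repainting morphism. Define $\sigma_J:L'\to Y$ by attaching at $b$ a fixed rational curve carrying the white labels $J$ and the black label $b$. If $J\neq U$, attach also at $w$ a fixed rational curve carrying $w$ and $U\setminus J$. Then $q\sigma_J=s_Jr$.

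The first attached curve has genus zero and carries a black label. Whether or not it carries all of $B$, we get $\sigma_J^*\gamma=0$. Since $r$ is a birational morphism of smooth proper stacks, $r^*$ is injective. Hence $s_J^*\bar\gamma=0$.

Thus (3.1) applied to $\bar\gamma$ reads $\beta_{g,W}(v)=0$. This contradicts the choice of $d$, and proves Theorems 3.1 and 2.2. ∎

**3.5. Chow rings.** Replace $H^*$ by the rational Chow ring tensored with $k$, and tensor products of classes by exterior products. By 1.1(i), nothing changes in genus zero. The other arguments use only pullbacks, pushforwards and base change, apart from Lemmas 3.2 and 3.3, which we now replace.

For singular spaces we use rational operational Chow rings $CH^*$. For the coarse space of a smooth Deligne–Mumford stack, this is the Chow ring of the stack [Vi]. By [Ki], §2, every proper surjection $Y\to X$ gives an exact sequence
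$$0\to CH^*(X)\to CH^*(Y)\to CH^*(Y\times_XY).$$
Applying it to $Z\to R$ and to $q$, we obtain Lemma 3.2.

In 3.4 we are free to take $N$ as large as we like. So instead of Lemma 3.3 it suffices to show that $\sum_J(-1)^{|J|}[s_J(L)]$ vanishes in the rational Chow group of $X$ for large $N$. Then (3.1) follows by the projection formula.

For a variety $M$ over $L$, put
$$\delta=s_*-s'_*:\ CH_*(M)\to CH_*(M\times_LC).$$
This operation commutes with flat pullback and proper pushforward, and our cycle is $\delta^N[L]$. We prove that for every irreducible $M$ some $\delta^N[M]$ vanishes. We use induction on the dimension of the closure $L_1$ of the image of $M$ in $L$.

On the geometric generic fiber over $L_1$, the cycle $s-s'$ is a sum of zero-cycles of degree zero coming from the components of the normalization. By [Voe], [Voi], such a cycle on a smooth projective curve has a vanishing exterior power. Hence so does the sum.

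Therefore, for some $N_0$, there is a dense open $O\subset L_1$ with $\delta^{N_0}[O]=0$, and we may assume that $M$ is flat over $O$. Then $\delta^{N_0}[M]$ vanishes over $O$. So it is a combination of finitely many irreducible varieties lying over $L_1\setminus O$. By induction, they are killed by a further power of $\delta$. This proves Theorem 0.3.1(a) for Chow rings.

## §4. The role of the unit

The arguments of this section apply both to cohomology and to Chow rings.

**4.1. Proof of Theorem 0.3.1(b).** Let $T=kt$ with $t$ even, and let $\pi:\overline L_{g,S}\to\overline M_{g,W}$ forget the black points. Put
$$I_{g,S}(v\otimes t^{\otimes B})=\pi^*\Omega_{g,W}(v).\tag{4.1}$$
For $g=0$ and $|W|=2$, the right side is understood to be $\eta(v)\cdot1$, that is, the identity of $F$ in oriented notation.

This is an extension of $\Omega$. Indeed, delete the black tails of a painted stable graph with one edge. If its vertices remain stable, the gluing axiom is that of $\Omega$. A vertex which becomes unstable is rational with two flags; it is contracted by $\pi$ and contributes the identity.

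Suppose that (4.1) has the form (0.1). On the component of genus zero with two white labels and one black label, we find that multiplication by $\varphi_1(t)|_{z=0}$ is the identity of $F$. So $F$ has a unit. ∎

Without a unit, even the determination by genus zero fails. Take $F=T=k$ and $\Omega=0$, and fix $g\geq 1$. Let all maps be zero except the one of genus $g$ with $|W|=|B|=1$, and let its value be the class of a point. Both sides of every gluing axiom vanish, so this is a nonzero extension which is zero in genus zero.

**4.2. Corollary.** *Let $\Omega$ be a CohFT whose algebra has a unit $e$. There is a unique $\nu\in e+zF[[z]]$ such that*
$$\Omega_{g,W\sqcup\{*\}}(v\otimes\nu(\psi_*))=\pi^*\Omega_{g,W}(v)$$
*for all stable $(g,W)$ with $W\ne\emptyset$. If the flat unit axiom, that is, this identity with $\nu=e$, holds in genus zero, then it holds for all such $(g,W)$.*

**Proof.** Apply Theorem 2.2 to the part of (4.1) with one black label. By 2.4, $\nu$ is determined in genus zero. ∎

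The series $\nu$ is Teleman's *vacuum*. Its existence is known for semisimple theories [Te], and is taken as an axiom for general ones in [GZ].

We now drop the unit altogether. Call a modular algebra *complete* if it is also given, subject to the same axioms, on the components with $W=\emptyset$ (where $g\ge2$, or $g=1$ and $B\ne\emptyset$). We allow CohFTs of countable rank. In the presence of a form, this means that there are dual bases for which every contraction in the gluing axiom has only finitely many nonzero terms.

**4.3. Theorem.** *Let $I$ be an oriented, cyclic, or complete modular algebra on $(T,F)$. There exist a CohFT $\Omega'$ on a module $F'\supset F$ of at most countable rank, and a linear map $\varphi:T\to F'$, such that $I$ is the restriction of $I^{\Omega',\varphi}$ to white arguments in $F$.*

**Proof.** Consider first the modular and cyclic cases. Let $V=\bigoplus_{j\ge1}\operatorname{Sym}^jT$, with its multiplication and a monomial basis, and let $V^\vee$ be its graded dual. Put $F'=F\oplus V\oplus V^\vee$, with the form $\eta$ on $F$ and the canonical pairing on $V\oplus V^\vee$.

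For arguments $v\in F^{\otimes W}$ and monomials $u_p=\prod_{b\in p}t_b$, $p\in P$, put
$$\Omega'_{g,W\sqcup P}\Big(v\otimes\bigotimes_p u_p\Big)=\rho_P^*I_{g,W\sqcup B}(v\otimes t).$$
This is understood to be zero if $g=0$ and $|W|\le1$. It is well defined because $\rho_P$ is invariant under permutations within each block.

For $\lambda\in V^\vee$ and $u_i\in V$, put $\Omega'_0(\lambda\otimes u_1\otimes\dots\otimes u_r)=\lambda(u_1\cdots u_r)\cdot 1$. All other values involving $V^\vee$ are zero.

We check the gluing axiom for a stable graph with one edge. If an argument lies in $V^\vee$, the axiom is either $0=0$ or the associativity of $V$. So let all arguments lie in $F$ or $V$. Call a vertex *thin* if it has genus zero, has no loop, and all its tails carry elements of $V$.

Suppose that no vertex is thin. Then the graph is of the form $\tau'$ as in Lemma 1.3, and $\rho_P\xi_{\tau'}=\xi_\tau\rho_\tau$. So the $F\otimes F$ part of the Casimir element gives the gluing axiom for $I$. The remaining part could contribute only for a loop with $g=1$ and $W=\emptyset$. Its terms are then $u_i^\vee(u\,u_i)$ up to sign, where $u$ is the product of the arguments and $u_i$ runs over the basis of $V$. Each term is zero because $u$ has positive degree.

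Suppose that a vertex is thin. It contributes only when its half-edge carries an element of $V^\vee$, and its effect is to insert the product of its arguments at the other vertex. On the other side of the axiom, $\rho_P$ contracts the thin component. So the restriction of $\rho_P$ is the projection to the other vertex followed by $\rho_{P'}$, where $P'$ merges the blocks at the thin vertex. The two sides agree. (If $g=0$ and $|W|\le1$, both vanish.)

In the oriented case take $F'=F\oplus V$. Let $\Omega'$ be $\rho_P^*I$ if some input lies in $F$, and the product of the inputs otherwise. The same check applies, a thin vertex now being a non-root vertex with all its inputs in $V$.

Finally, let $\varphi_1$ be the inclusion $T\subset V$, and let $\varphi_n=0$ for $n>1$. Only the partition $P$ into single elements contributes to (0.1). For this partition $\rho_P$ is birational, so $I^{\Omega',\varphi}(v\otimes t)=\rho_{P*}\rho_P^*I(v\otimes t)=I(v\otimes t)$. ∎

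## §5. Differential equations

**5.1. The vector potential.** For an oriented algebra $I$, put
$$\mathcal A(t,x)=\sum_{r\ge1,\ r+n\ge2}\frac1{r!\,n!}\int I(x^{\otimes r}\otimes t^{\otimes n}),\qquad \mathcal B=\partial\mathcal A/\partial x.$$
Here $x\in F$, $t\in T$, and the integral is over the component with $r+1$ white and $n$ black labels. The series $\mathcal B$ takes values in $\operatorname{End}F$, and is the series (5.1) of [LoMa2].

Theorem 5.1.1(b) of [LoMa2] omits the condition that $\mathcal B$ be a Jacobian matrix in $x$. This condition is necessary. For example, take $T=0$, $F=k^2$ and $\mathcal B=x^1\cdot\mathrm{id}$. Then $d\mathcal B\wedge d\mathcal B=0$, but the product on $F$ would satisfy $e_1e_2=e_2$ and $e_2e_1=0$. Part (a) below is the corrected statement.

**5.2. Theorem.** *(a) The map $I\mapsto\mathcal A$ is a bijection between oriented algebras and even $F$-valued formal series without linear terms such that $\mathcal A(t,0)=0$ and $d\mathcal B\wedge d\mathcal B=0$.*

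*(b) The solutions for which the product on $F$ has a unit are exactly the series*
$$\mathcal A(t,x)=\Phi(x+\varphi(t))-\Phi(\varphi(t)).$$
*Here $\varphi(t)=\sum_n\varphi_n(t^{\otimes n})/n!$ is a formal map $T\to F[[z]]$, and*
$$\Phi(f)=\sum_{r\ge2}\frac1{r!}\int_{\overline M_{0,r+1}}\Omega\big(f(\psi_1)\otimes\dots\otimes f(\psi_r)\big)$$
*is the descendant potential of an oriented CohFT $\Omega$ with unital algebra. Both $\Omega$ and $\varphi$ are unique.*

**Proof.** (a) We follow the method of [LoMa2], 4.6. The coefficients of $\mathcal A$ prescribe the integrals of $I$ over all strata, by composition along trees. By 1.1(i) and 1.1(iii), these integrals define an algebra exactly when they respect the relations (1.1).

For labels $a,b,c$ different from the root, with $c$ white, put $E(a,b;c)=[0a|bc]-[0b|ac]$. By the Leibniz rule, the relations $E(a,b;c)=0$ are the Taylor coefficients of the equations $[\partial_a\mathcal B,\partial_b\mathcal B]=0$. It remains to see that they imply all of (1.1).

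By symmetry we may assume in (1.1) that $i,l$ are white, and that $l,m\neq0$. The difference $[ij|lm]-[lj|im]$ then equals

- $E(j,m;l)$, if $i=0$;
- $E(i,m;l)-E(l,m;i)$, if $j=0$;
- $E(j,m;l)+E(m,j;i)$, otherwise.

To check the last identity, split each bracket according to the position of the fifth label among $0,i,j,l,m$.

(b) Apply Theorem 0.3.1(a) and integrate (0.1). Pushforward preserves integrals, and the sum over partitions gives the substitution of $\varphi(t)$ into $\Phi$. ∎

**5.3. Tensor products.** Let $k$ be a field. A formal solution of the commutativity equations is equivalent to a system of classes on the genus zero components with two white labels [LoMa1]. The cup product of these classes defines the tensor product $*$ of solutions. In the same way, the cup product defines the tensor product of CohFTs, and that of algebras ([LoMa2], 4.2.1).

For an oriented CohFT $\Omega$, write $\mathcal B_\Omega(x)$ for its series $\mathcal B$, with $T=0$. The following statement was conjectured in [LoPo]. Our proof carries out the approach proposed in [LoMa2], 5.5.

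**5.3.1. Proposition.** *Let $\Omega_1,\Omega_2$ be oriented CohFTs with units $e_1,e_2$, and put $\Omega=\Omega_1\otimes\Omega_2$. Then*
$$(\mathcal B_{\Omega_1}*\mathcal B_{\Omega_2})(t)=\mathcal B_\Omega(u(t))$$
*for a formal change of coordinates $u(t)=t+O(t^2)$ on $F=F_1\otimes F_2$. If the units are flat, then $u(t)=(\mathcal B_{\Omega_1}*\mathcal B_{\Omega_2})(t)\,(e_1\otimes e_2)$.*

Thus the solution of the associativity equations reconstructed from $\mathcal B_{\Omega_1}*\mathcal B_{\Omega_2}$ and the primitive vector $e_1\otimes e_2$ is the tensor product of the two given solutions.

**Proof.** Take $T_i=F_i$ and the identity as the formal map. The algebra $I^{\Omega_i,\mathrm{id}}$ has the series $\mathcal B_{\Omega_i}(t+x)$. The tensor product of these two algebras is an extension of $\Omega$, and its series satisfies
$$\mathcal B(t,0)=(\mathcal B_{\Omega_1}*\mathcal B_{\Omega_2})(t),\qquad\mathcal B(0,x)=\mathcal B_\Omega(x).$$

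The derivatives of $\mathcal B_\Omega$ are the multiplication operators of a unital commutative algebra over the ring of formal functions. So they freely generate their own commutant. Proposition 5.2.3 of [LoMa2] says that every continuation of such a solution is its pullback under a formal projection. Hence $\mathcal B(t,x)=\mathcal B_\Omega(u(t,x))$ with $u(0,x)=x$.

The linear term of $\mathcal B(t,0)$ is multiplication by $t$, so $u(t):=u(t,0)=t+O(t^2)$. If the units are flat, so is $e=e_1\otimes e_2$. Then $\mathcal B_\Omega(x)e=x$, which gives the formula for $u$. ∎
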